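\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathfrak F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{stat}[1]{\begin{quote}{\bfseries #1.}\ \itshape}{\end{quote}}

\begin{document}
\title{Spin and Statistics without a Mass Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Doplicher, Haag and Roberts, the connection between Spin and Statistics has been known to follow from locality in sectors with an isolated mass shell of finite multiplicity. Later proofs dispense with particles, but assume that the modular objects of wedges act geometrically.

Here we prove the connection in any sector localisable in double cones, provided that a single local vector, in a single window of masses and momenta, has a spin distribution which decays faster than every exponential. The mass may be zero or embedded in a continuum, the multiplicities may be infinite, and there need be no particles. No fixed exponential rate would suffice. The same condition, expressed through the Pauli--Lubanski vector and imposed on all local vectors, is shown to be {\itshape equivalent} to the Bisognano--Wichmann property. For charges localisable in spacelike cones, bounded spin in some window of masses is enough. We close with comments on the cases which remain open.
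\end{abstract}

\section{How much spin can a localised state carry?}

Classically, a system of size $R$ and energy $\cE$ has angular momentum at most $R\cE$. In quantum theory this becomes the centrifugal barrier: higher spins occur, but with probabilities which decay faster than any exponential. The axioms of Local Quantum Theory do not enforce such a barrier, and they admit infinite towers of particles with the wrong statistics \cite{Str,OT}.

The Spin and Statistics Theorem of \cite{DHR}, reviewed in \cite{Dop}, excludes these towers by requiring an isolated mass shell of finite multiplicity. It thereby excludes massless particles, and also massive ones whose shell is embedded in a continuum; \cite{Dop} asks what becomes of the theorem in the presence of zero masses. We shall see that, for localisable charges, {\itshape the centrifugal barrier is all that is needed}.

We work on four dimensional Minkowski space. The covariant sectors with finite statistics which are localisable in double cones are described by the canonical field net of Doplicher and Roberts \cite{DR}, of which we use the following properties.

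A Hilbert space $\cH$, assumed separable, carries a positive energy representation $U$ of $\mathbb R^4\rtimes SL(2,\mathbb C)$, with $U(x)=e^{iP\cdot x}$. The translation invariant vectors are the multiples of the vacuum $\Omega$. There is an inclusion preserving net of von Neumann algebras $\cO\mapsto\F(\cO)$, covariant under $\alpha_g=\operatorname{Ad}U(g)$. The elements of these algebras are called {\itshape local}, and $\Omega$ is cyclic for their union. A compact gauge group commutes with $U$, fixes $\Omega$ and preserves each $\F(\cO)$. It contains a central involution $\Gamma$, the Bose--Fermi grading, for which normal commutation relations hold at spacelike separations.

The sectors $\rho$ label the isotypic subspaces $\cH_\rho$ of the gauge group. On $\cH_\rho$ the grading and the rotation by $2\pi$ are signs:
\[
\Gamma=\kappa_\rho,\qquad U(-1)=u_\rho .
\]
The first is the sign of the statistics parameter, and the second distinguishes integer from half integer spin. We want to show that they agree.

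An operator $F$ {\itshape carries the charge} $\rho$ if $F\Omega\in\cH_\rho$. Averaging over the gauge group shows that such local operators create a dense subspace of $\cH_\rho$. By the Reeh--Schlieder argument and locality, $\Omega$ is cyclic and separating for the von Neumann algebra $\F(W)$ of any wedge. Hence a local operator of charge $\rho$ is {\itshape of type} $(\kappa,u)=(\kappa_\rho,u_\rho)$, by which we mean
\[
\Gamma F\Gamma=\kappa F,\qquad U(-1)FU(-1)=uF .
\]

To measure spin in the same way for all masses we use the Pauli--Lubanski operators
\[
w(n)=\tfrac12\,\varepsilon_{abcd}\,n^aP^bM^{cd},\qquad n\in\mathbb R^4 ,
\]
where the $M^{cd}$ are the Lorentz generators. They are selfadjoint and commute with the spectral measure $E$ of $P$. At each momentum they act as generators of the little group.

Call a sequence $a_k\ge0$ {\itshape subfactorial} if $(a_k/k!)^{1/k}\to0$. Factors $C^k$ do not affect this property. A vector $\Psi$ will be called {\itshape tame} on a Borel set $D$ of momenta if
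\begin{equation}\label{tame}
a_k=\sup_{|n|\le1}\|w(n)^kE(D)\Psi\|\quad\text{is finite and subfactorial},
\end{equation}
where $|n|$ is the Euclidean norm.

This is a form of the centrifugal barrier. Let $\mathfrak s$ be the operator whose value on each irreducible representation is the spin, or the modulus of the helicity (and $\infty$ on the infinite spin representations). At momentum $p$ we have $|w(n)|\le2|n|p^0\mathfrak s$. Therefore $\Psi$ is tame on a bounded set $D$ whenever the distribution of $\mathfrak s$ in $E(D)\Psi$ has all exponential moments.

For a Borel set $I\subset[0,\infty)$, let $V_I$ be the set of momenta in the closed forward cone with mass in $I$. The main result is the following.

\begin{stat}{Theorem A}
Let $D=\cN\cap V_I$, with $\cN\subset\mathbb R^4$ open and $I$ Borel. Suppose that, for one local operator $F$ of charge $\rho$, the vector $F\Omega$ is tame on $D$ and $E(D)F\Omega\neq0$. Then $\kappa_\rho=u_\rho$.
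\end{stat}

In particular the signs agree if $\mathfrak s$ is bounded on some nonzero subspace $E(V_I)\cH_\rho$. Taking $I=\{0\}$ covers massless particles of bounded helicity. Taking $I=\{m\}$ covers massive particles of bounded spin, whether or not their shell is isolated. Multiplicities play no role.

This consequence extends to the topological charges of \cite{BF}. For these the field net \cite{DR} has the properties listed above with spacelike cones in place of double cones. As in \cite{Mund}, we include the Reeh--Schlieder property for spacelike cones among the assumptions.

\begin{stat}{Theorem B}
Let $\rho$ be localisable in spacelike cones. If $\mathfrak s$ is bounded on some nonzero subspace $E(V_I)\cH_\rho$, then $\kappa_\rho=u_\rho$.
\end{stat}

How restrictive is tameness? Return to double cones. Let $\lambda(s)$ be the boost of rapidity $s$ along the third axis, let $W=\{x:x^3<-|x^0|\}$, and let $\Delta,J$ be the modular operator and conjugation of $(\F(W),\Omega)$.

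\begin{stat}{Theorem C}
For any Borel set $I$ the following are equivalent.

(a) The Bisognano--Wichmann relation $\Delta^{it}=U(\lambda(2\pi t))$ holds on $E(V_I)\cH$.

(b) For every local $F$, the vector $F\Omega$ is tame on all bounded Borel subsets of $V_I$.

(c) The vectors $E(V_I)F\Omega$, with $F$ local and having the property in (b), are dense in $E(V_I)\cH$.
\end{stat}

The theorem of \cite{DHR}, which builds on Epstein's work \cite{Ep}, and its extension to spacelike cones by Buchholz and Epstein \cite{BE} are the cases of Theorems A and B where $I$ is an isolated positive mass of finite multiplicity. Guido and Longo \cite{GL} assumed modular covariance instead, and proved the connection for the representation generated by the modular groups. That representation satisfies (a) for $I=[0,\infty)$, as do theories of finite component Wightman fields \cite{BW}. By Theorem C this means that {\itshape all} local vectors are tame at {\itshape all} masses, whereas Theorem A needs one vector in one window. Thus, for double cones, both lines of proof are covered by one theorem. Kuckert \cite{Ku} uses a different hypothesis, on the modular conjugations. The recent theorems of \cite{MNO} rest on a spectrum condition for a generating cone in the Lie algebra, as is available in conformal theories.

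Theorem C also gives the Bisognano--Wichmann relation on any spectral subspace of the mass where the spin is bounded. This was known, under weaker localisation assumptions than ours, for finite multiplets of massive particles \cite{Mund}, for scalar representations \cite{Mor}, and for multiples of a pair of opposite helicities \cite{DM}. Criteria of another kind, in terms of wedge duality and the analytic continuation of the boosts, are reviewed in \cite{BY}.

\section{From particles to antiparticles, at any mass}

As in \cite{Ep,DHR,BE}, the sign will come from continuing scalar products of wave functions from $p$ to $-p$. There, finite multiplicity serves to pass from the scalar products to the wave functions themselves. To do without it, we must:

(i) continue the scalar products, with any power of a suitable spin component $S$ inserted;

(ii) show that tameness spreads from a small real interval to all complex rapidities, so that these powers can be summed to the rotation $e^{i\pi S}$;

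(iii) use this rotation to reverse the rapidity in one factor only, so that the continued scalar product becomes the square of a norm.

\medskip\noindent{\itshape Wave functions.} By the Wigner--Mackey theory, $\Omega^\perp$ is a space of sections $p\mapsto\Psi(p)\in\cK_p$, square integrable for a measure $d\nu(m)\,d^3p/p^0$. Each $g\in SL(2,\mathbb C)$ maps $\cK_p$ unitarily onto $\cK_{gp}$, and $(U(g)\Psi)(p)=g\Psi(g^{-1}p)$. Let $r_j(t)$ be the rotation by $t$ about the $j$th axis. Outside the null set $p^1=p^2=0$ we can write
\[
p=\lambda(\theta)r_3(\varphi)\hat p,\qquad \hat p=(\mu,q,0,0),\qquad q>0,\quad \mu=\sqrt{m^2+q^2},
\]
and $d^3p/p^0=q\,dq\,d\varphi\,d\theta$. Note that $\mu>0$ even if $m=0$.

Put $\cK=\int^\oplus\cK_{\hat p}\,d\nu(m)\,q\,dq$. The {\itshape wave function} $\psi(\theta,\varphi)\in\cK$ of $\Psi$ is the section $\hat p\mapsto g^{-1}\Psi(g\hat p)$, where $g=\lambda(\theta)r_3(\varphi)$. This identifies $\Omega^\perp$ with $L^2(\mathbb R\times[0,2\pi];\cK)$. The rotations $r_1(t)$ fix every $\hat p$, so they act on $\cK$ as a unitary group $e^{itS}$ commuting with $m$ and $q$. The spectrum of $S$ lies in $\frac12\mathbb Z$, and $|S|\le\mathfrak s$. From the definitions, $U$ acts as follows:
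\begin{equation}\label{act}
\begin{aligned}
U(\lambda(s)r_3(\beta)):&\quad\psi(\theta-s,\varphi-\beta),\\
U(r_1(\pi)):&\quad e^{i\pi S}\psi(-\theta,-\varphi),\\
U(-1):&\quad\psi(\theta,\varphi\pm2\pi),\\
U(xe_3):&\quad e^{-ix\mu\sinh\theta}\psi(\theta,\varphi).
\end{aligned}
\end{equation}

Call $F$ {\itshape smooth} if $g\mapsto\alpha_g(F)$ is smooth in norm, and let $\|F\|_2$ be the sum of the norms of its derivatives of order at most two at the identity. Let $\psi_F$ be the wave function of the part of $F\Omega$ orthogonal to $\Omega$. It is smooth. On any rectangle the Sobolev inequality reads
\begin{equation}\label{sob}
\sup\|\psi(\theta,\varphi)\|\le c\sum_{i,j\in\{0,1\}}\|\partial_\theta^i\partial_\varphi^j\psi\|_{L^2},
\end{equation}
so $\psi_F$ is bounded by a multiple of $\|F\|_2$. We usually fix $\varphi$, and write
\[
\psi_F(\theta)=\psi_F(\theta,\varphi),\qquad \tilde\psi_F(\theta)=\psi_{F^*}(\theta,\varphi+\pi).
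\]
A {\itshape cutoff} $\chi$ will be the characteristic function of a bounded Borel set of pairs $(m,q)$ on which $q$ is bounded away from zero. It acts as a projection on $\cK$.

The univalence enters through the following formula. If $F$ is smooth of type $(\kappa,u)$, put $A_s=\alpha_g(F)$ with $g=\lambda(s)r_3(2\varphi)r_1(\pi)$. Since $2\varphi-(\varphi+\pi)=(\varphi+\pi)-2\pi$, we get from \eqref{act}
\begin{equation}\label{As}
\psi_{A_s}(\theta)=e^{i\pi S}\psi_F(s-\theta),\qquad
\tilde\psi_{A_s}(\theta)=u\,e^{i\pi S}\tilde\psi_F(s-\theta).
\end{equation}

To remove the factor $e^{i\pi S}$ we use the fact that {\itshape $S$ can be applied without spoiling localisation}. Consider
\[
T=P^1w(e_1)+P^2w(e_2).
\]
At $\hat p$ it reduces to $q\,w(e_1)=q\mu S$, for a suitable choice of the sign of $\varepsilon_{0123}$. It commutes with $U(\lambda(s)r_3(\beta))$, so it acts as $q\mu S$ at every $(\theta,\varphi)$. Replace each generator $X$ in the expression for $T$ by the derivation $[X,\cdot\,]$. We obtain a map $\delta$ on smooth operators with $\delta(F)\Omega=TF\Omega$. Now $[X,F]^*=-[X,F^*]$, and $T$ is homogeneous of degree three with real coefficients. Hence $\delta(F)^*=-\delta(F^*)$, and
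\begin{equation}\label{delta}
\psi_{\delta^kF}=(q\mu S)^k\psi_F,\qquad \tilde\psi_{\delta^kF}=(-q\mu S)^k\tilde\psi_F .
\end{equation}
If $\alpha_g(F)$ lies in a given von Neumann algebra for all $g$ near the identity, so do all the $\delta^kF$.

\medskip\noindent{\itshape Crossing.} The source of analyticity is Borchers' theorem \cite{Bo}. It states that
\[
\Delta^{it}U(x)\Delta^{-it}=U(\lambda(2\pi t)x),\qquad JU(x)J=U(jx),
\]
where $j$ reverses $x^0$ and $x^3$. The comparison of $\Delta^{it}$ with the boosts made below is a familiar device \cite{BY,Mor}, and the role of the rotation $r_1(\pi)$ was stressed in \cite{Mor}.

\begin{stat}{Lemma 1}
There are a selfadjoint operator $N$ and an antiunitary $\Theta$ on $\cK$, commuting with the real functions of $m,q$, such that
\begin{equation}\label{mod}
(\Delta^{it}\psi)(\theta,\varphi)=e^{-2\pi itN}\psi(\theta-2\pi t,\varphi),
\end{equation}
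and the following holds for each $\varphi$. Let $B\in\F(W)$ and $A\in\F(W')$ be smooth, with $\Gamma A\Gamma=\kappa A$. Then $b(\theta)=e^{i\theta N}\psi_B(\theta)$ and $a(\theta)=e^{i\theta N}\psi_A(\theta)$ belong to the Hardy spaces $H^2$ of the strips $0<\im\theta<\pi$ and $-\pi<\im\theta<0$ respectively. They are continuous on the closed strips and bounded there by $c\|B\|_2$ and $c\|A\|_2$. For real $\theta$,
\begin{equation}\label{bv}
b(\theta+i\pi)=e^{i\theta N}\Theta\tilde\psi_B(\theta),\quad
a(\theta-i\pi)=\kappa\,e^{i\theta N}\Theta\tilde\psi_A(\theta).
\end{equation}
\end{stat}

Indeed, the unitaries $U(\lambda(s)r_3(\beta))$ preserve $\F(W)$ and $\Omega$, so they commute with $\Delta$ and $J$. By Borchers' theorem the unitary group $\Delta^{it}U(\lambda(-2\pi t))$ and the antiunitary $JU(r_3(\pi))$ commute with all real functions of $P$. They therefore act pointwise in $(\theta,\varphi)$. They also commute with the shifts of these variables, so they act by constant operators, $e^{-2\pi itN}$ and $\Theta$. This gives \eqref{mod}, and $(J\psi)(\theta,\varphi)=\Theta\psi(\theta,\varphi+\pi)$.

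Multiplication by $e^{i\theta N}$ turns $\Delta^{it}$ into the shift of $\theta$ by $-2\pi t$, and hence $\Delta^{\pm1/2}$ into the $H^2$ continuation to $\theta\pm i\pi$. We have $\Delta^{1/2}B\Omega=JB^*\Omega$. The commutant of $\F(W)$ contains $A$ if $\kappa=1$, and $A\Gamma$ if $\kappa=-1$, so $\Delta^{-1/2}A\Omega=\kappa JA^*\Omega$. This proves the Hardy property and \eqref{bv} for almost all $\varphi$. The boundary functions depend continuously on $\varphi$ in $L^2(\mathbb R;\cK)$, so the same holds for all $\varphi$. They are continuous in $\theta$ and bounded by \eqref{sob}, and the Poisson formula gives the remaining claims. \hfill$\square$

\medskip
Call $F$ {\itshape regular} if it is local and smooth, and $\|\delta^kF\|_2\le C^{k+1}k^{6k}$ for some $C$ and all $k\ge1$. Such operators are obtained from any local $F_0$ by smearing,
\[
F=\alpha_f(F_0)=\int f(g)\,\alpha_g(F_0)\,dg ,
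\]
with a compactly supported $f$ of Gevrey class two. For such $f$ and any invariant vector fields $X_i$ taken from a fixed basis, $\|X_1\cdots X_lf\|_{L^1}\le C^{l+1}(l!)^2$; and $\|\delta^kF\|_2$ involves at most $3k+2$ derivatives. This class contains nonnegative functions of integral one with arbitrarily small support.

\begin{stat}{Lemma 2}
Let $A$ be local and smooth, and $F$ regular, both of type $(\kappa,u)$. For any cutoff $\chi$, the functions
\[
f_k(\theta)=\langle\psi_A(\theta),S^k\chi\psi_F(\theta)\rangle
\]
extend to entire functions of period $2\pi i$, with
\begin{gather}
f_k(\theta+i\pi)=\kappa\,\langle(-S)^k\chi\tilde\psi_F(\theta),\tilde\psi_A(\theta)\rangle,\quad\theta\in\mathbb R,\label{cross}\\
|f_k(\theta)|\le C^{k+1}k^{6k}\exp\big(Ce^{|\re\theta|}\big),\quad\theta\in\mathbb C,\ k\ge1.\label{growth}
\end{gather}
\end{stat}

To see this, put $B=\delta^kF$ and $\eta=\chi(q\mu)^{-k}$, so that $f_k=\langle\psi_A,\eta\psi_B\rangle$. Scalar products are linear in the second entry. There is an $R$, independent of $k$, such that translation by $-Re_3$ takes both $A$ and $B$ into $\F(W)$, and translation by $Re_3$ takes both into $\F(W')$. Let $b$ and $a$ be the functions of Lemma 1 for $\alpha_{-Re_3}(B)$ and $\alpha_{Re_3}(A)$. Then
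\[
f_k(\theta)=\langle a(\bar\theta),\eta\,e^{-2iR\mu\sinh\theta}\,b(\theta)\rangle
\]
continues $f_k$ to the upper strip. Since $\mu$ is bounded where $\chi\ne0$, the bound \eqref{growth} holds there. At $\theta+i\pi$ the translation phases cancel, and \eqref{bv} gives the value $\kappa\langle\eta\tilde\psi_B,\tilde\psi_A\rangle$. By \eqref{delta} this is \eqref{cross}.

Exchanging $A$ and $B$ and taking complex conjugates, we continue $f_k$ to the lower strip, with the same bound, and find $f_k(\theta-i\pi)=f_k(\theta+i\pi)$. By Morera's theorem the periodic extension is entire. \hfill$\square$

\medskip\noindent{\itshape Propagation of tameness.} We shall use several times the following consequence of Chebyshev's growth estimate and Cauchy's inequalities.
\begin{quote}
(P) {\itshape For each ball in $\mathbb R^d$ there is a constant $c$ with this property. For every polynomial of degree at most $l$ with values in a normed space, the sum of the norms of the coefficients is at most $c^l$ times the supremum of its norm on the ball.}
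\end{quote}
The next argument is of Bernstein--Walsh type. Its point is that, by \eqref{growth}, $f_k$ is essentially a polynomial of degree proportional to $k$.

\begin{stat}{Lemma 3}
Let $f_k$ be entire functions of period $2\pi i$ satisfying \eqref{growth}. If the suprema of $|f_k|$ on one real interval of positive length are subfactorial, so are the suprema on any compact subset of $\mathbb C$.
\end{stat}

Write $f_k(\theta)=\sum_{l\in\mathbb Z}c_{kl}e^{l\theta}$. Cauchy's inequalities on the circles $|e^\theta|=k^{\pm1}$ give
\[
|c_{kl}|\le C^{k+1}e^{Ck}k^{6k-|l|}.
\]
Fix $\tau$ so that the interval, which we may take bounded, and the compact set lie in $|\re\theta|\le\tau$. There, for $k\ge2e^\tau$, the terms with $|l|>6k$ add up to at most $2C^{k+1}e^{(C+6\tau)k}$, which is subfactorial. The remaining terms, multiplied by $e^{6k\theta}$, form a polynomial in $e^\theta$ of degree at most $12k$, whose supremum on the interval is subfactorial. By (P) so is the sum of the moduli of its coefficients, and hence its supremum on the compact set. \hfill$\square$

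\medskip\noindent{\itshape The sign.} We need Siciak's cross theorem \cite{Si} in the following form. If a function on $\mathbb R^2$ extends to an entire function of either variable for each real value of the other, then it extends to an entire function on $\mathbb C^2$.

\begin{stat}{Lemma 4}
Let $F$ be regular of type $(\kappa,u)$. Fix $\varphi$ and a cutoff $\chi$, and put $h=\chi\psi_F$, $\tilde h=\chi\tilde\psi_F$. Suppose that the suprema of $\|S^kh(\theta)\|$ on some interval of positive length are subfactorial. Then $h$ extends to an entire $\cK$-valued function, and
\begin{equation}\label{key}
\|h(\theta+i\pi)\|^2=\kappa u\,\|\tilde h(\theta)\|^2,\qquad\theta\in\mathbb R .
\end{equation}
\end{stat}

By the Schwarz inequality, Lemma 3 applies to the functions of Lemma 2 for every choice of $A$. Take first $A=F$. For real $\theta$,
\[
f_{2k}(\theta)=\|S^kh(\theta)\|^2,\qquad |f_{2k}(\theta+i\pi)|=\|S^k\tilde h(\theta)\|^2 .
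\]
Since $(2k)!\le4^k(k!)^2$, the exponential series of $e^{i\pi S}$ converges on $h(\theta)$ and on $\tilde h(\theta)$ for {\itshape every} real $\theta$.

Take next $A=A_s$. By Lemma 3 the series $G_s=\sum_k(i\pi)^kf_k/k!$ converges to an entire function. On the real axis its sum is $\langle\psi_{A_s},e^{i\pi S}h\rangle$. On the line $\im\theta=\pi$ its sum is $\kappa\langle e^{i\pi S}\tilde h,\tilde\psi_{A_s}\rangle$, by \eqref{cross} and the antilinearity of the first entry. Inserting \eqref{As}, the rotations cancel, and for real $\theta$
\begin{equation}\label{G}
\begin{aligned}
G_s(\theta)&=\langle h(s-\theta),h(\theta)\rangle,\\
G_s(\theta+i\pi)&=\kappa u\,\langle\tilde h(\theta),\tilde h(s-\theta)\rangle .
\end{aligned}
\end{equation}

Consider the kernel $H(\theta',\theta)=\langle h(\theta'),h(\theta)\rangle$. We have just seen that it is entire in $\theta-\theta'$ for each real value of $\theta+\theta'$. It is also entire in $\theta+\theta'$ for each real value $y$ of $\theta-\theta'$, by Lemma 2 with $k=0$ and $A=\alpha_{\lambda(y)}(F)$. By the cross theorem $H$ is entire on $\mathbb C^2$. Now
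\[
\|h^{(l)}(\theta)\|^2=(\partial_{\theta'}^l\partial_\theta^lH)(\theta,\theta).
\]
Cauchy's inequalities show that $\|h^{(l)}\|$ is subfactorial in $l$, uniformly on bounded intervals. So $h$ is entire.

It follows that $G_s(z)=\langle h(s-\bar z),h(z)\rangle$ for all complex $z$. For $z=\theta+i\pi$ and $s=2\theta$ both entries equal $h(\theta+i\pi)$, and the second line of \eqref{G} becomes \eqref{key}. \hfill$\square$

\medskip
It remains to derive the hypothesis of Lemma 4 from tameness.

\begin{stat}{Lemma 5}
Let $F_0$ be local, with $F_0\Omega$ tame on $D$, and let $F=\alpha_f(F_0)$ be as above. Let $D'$ be the set of momenta with $\chi(m,q)=1$ and $(\theta,\varphi)$ in a compact rectangle. Suppose that $g^{-1}D'\subset D$ for all $g\in\operatorname{supp}f$, where $g$ acts by its Lorentz part. Then the suprema of $\|S^k\chi\psi_F(\theta,\varphi)\|$ on the rectangle are subfactorial.
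\end{stat}

By covariance,
\[
w(n)^kE(D')U(g)=U(g)\,w(g^{-1}n)^kE(g^{-1}D').
\]
Integrating over $g$ shows that $\Psi=\alpha_{f'}(F_0)\Omega$ is tame on $D'$ whenever $f'$ is $f$ or one of its derivatives. The map $n\mapsto E(D')w(n)^k\Psi$ is a polynomial of degree $k$, so by (P) the sum of the norms of its coefficients is subfactorial. The momenta commute with the $w(n)$ and are bounded on $D'$. Substituting $n=(0,P^1,P^2,0)$ therefore shows that $\|E(D')T^k\Psi\|$ is subfactorial. Finally $T=q\mu S$ commutes with $\partial_\theta$ and $\partial_\varphi$, and $q\mu$ is bounded away from zero on $D'$. So \eqref{sob} gives the claim. \hfill$\square$

\medskip\noindent{\itshape Proof of Theorem A.} In the vacuum sector both signs are $+1$. Otherwise the given operator, which we now call $F_0$, has $F_0\Omega\perp\Omega$. The part of $\cN$ which lies in the closed forward cone and has $q>0$ is a countable union of compact boxes in the coordinates $(m,q,\theta,\varphi)$. Intersecting a suitable one with $V_I$, we get a set $D'$ as in Lemma 5 with $E(D')F_0\Omega\ne0$.

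Choose $f\ge0$ of integral one, supported so near the identity that $g^{-1}D'\subset D$ on its support and that $F=\alpha_f(F_0)$ satisfies $E(D')F\Omega\ne0$. Then $h=\chi\psi_F(\cdot,\varphi)$ is not identically zero, for some $\varphi$ in the range of the rectangle. By Lemmas 5 and 4, $h$ is entire and satisfies \eqref{key}. If $\kappa_\rho u_\rho$ were $-1$, then $h$ would vanish on the line $\im\theta=\pi$, and hence everywhere. Thus $\kappa_\rho=u_\rho$. \hfill$\square$

\medskip\noindent{\itshape Proof of Theorem B.} Here only one strip is available, but $e^{i\pi S}$ will be a polynomial in $S$. Lemma 1 and formulas \eqref{As} and \eqref{delta} hold as before.

Take a spacelike cone which stays in $W$ under all Poincar\'e transformations near the identity. By the Reeh--Schlieder property and smearing, there is a smooth $F$ of charge $\rho$ such that $E(V_I)F\Omega\ne0$ and $\alpha_g(F)\in\F(W)$ for $g$ near the identity. Then $\delta^kF\in\F(W)$ and $A_s\in\F(W')$. Leaving aside the vacuum sector, choose $\varphi$ and a cutoff $\chi$, vanishing for $m\notin I$, with $h=\chi\psi_F\not\equiv0$. Put $\tilde h=\chi\tilde\psi_F$.

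By Lemma 1 and \eqref{delta}, for any polynomial $Q$ the function $e^{i\theta N}Q(S)h(\theta)$ is in $H^2$ of the upper strip, with upper boundary value
\[
e^{i\theta N}\Theta\,Q(-S)^*\,\tilde h(\theta).
\]
By hypothesis the spectral support of the vectors $h(\theta)$ for $S$ lies in a finite set $\sigma=-\sigma$. Taking $Q(x)=\prod_{y\in\sigma}(x-y)$ shows that the same is true for $\tilde h(\theta)$. Now take $Q(x)=e^{i\pi x}$ on $\sigma$, and form the scalar product with the function $a(\bar\theta)$ given by Lemma 1 for $A_s$. We obtain a function $G_s$ in $H^1$ of the strip, whose boundary values are again \eqref{G}.

Both $h$ and $\tilde h$ are integrable, since smoothness under time translations makes them $O(1/\cosh\theta)$. Multiply $G_s(\theta)$ by $e^{-i\omega(2\theta-s)}$ with $\omega$ real, integrate over $\theta$, and shift the contour by $i\pi$. Integrating the resulting identity over $s$ gives
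\[
\Big\|\int e^{-i\omega\theta}h(\theta)\,d\theta\Big\|^2
=\kappa_\rho u_\rho\,e^{2\pi\omega}\,\Big\|\int e^{i\omega\theta}\tilde h(\theta)\,d\theta\Big\|^2 .
\]
The left side is positive for some $\omega$, so $\kappa_\rho=u_\rho$. \hfill$\square$

\section{The centrifugal barrier and the modular group}

We turn to Theorem C. By \eqref{mod}, condition (a) says that $N$ vanishes on the part of $\cK$ where $m\in I$. Clearly (b) implies (c).

\medskip\noindent{\itshape (c) implies (a).} Let $\mathfrak D$ be the linear span of the regular operators $\alpha_f(F_0)$, with $F_0$ as in (c). It is Poincar\'e invariant, and $E(V_I)\mathfrak D\Omega$ is dense in $E(V_I)\cH$. Since $\Gamma$ and $U(-1)$ commute with $U$, each element of $\mathfrak D$ is a sum of four elements of $\mathfrak D$ of definite type. The same two operators split $\cK$ into four orthogonal subspaces, which reduce $N$.

Fix a cutoff $\chi$ vanishing for $m\notin I$. Let $F\in\mathfrak D$ have definite type. By Lemmas 5 and 4, $h_F=\chi\psi_F$ is entire and $\|h_F(i\pi)\|=\|\chi\tilde\psi_F(0)\|$; if $\kappa u=-1$, both sides vanish.

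Lemma 1, applied to a translate of $F$, shows that $e^{i\theta N}h_F(\theta)$ continues to the upper strip, with the value $\Theta\chi\tilde\psi_F(0)$ at $i\pi$. We may compare the two continuations on the bounded spectral subspaces of $N$. We find that $h_F(i\pi)$ is in the domain of $e^{-\pi N}$, and that
\[
e^{-\pi N}h_F(i\pi)=\Theta\chi\tilde\psi_F(0),\qquad\text{so}\qquad\|e^{-\pi N}h_F(i\pi)\|=\|h_F(i\pi)\| .
\]
By orthogonality the last equality holds for all $F\in\mathfrak D$.

The vectors $h_F(i\pi)$ form a dense subspace of $\chi\cK$. For suppose $\xi\in\chi\cK$ is orthogonal to them. By the invariance of $\mathfrak D$ it is orthogonal to all $\chi\psi_F(\theta+i\pi,\varphi)$, and by analyticity to all $\chi\psi_F(\theta,\varphi)$. The density of $E(V_I)\mathfrak D\Omega$ then gives $\xi=0$.

A positive selfadjoint operator which is isometric on a dense subspace is the identity. Hence $N=0$ on $\chi\cK$ for every such $\chi$, which is (a).

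\medskip\noindent{\itshape (a) implies (b).} We prove an explicit form of the barrier. Let $F$ be localised in the double cone $|x^0|+|\mathbf x|<R$, and let $\Pi=E(V_I\cap\{0<p^0\le\cE\})$. Then, with an absolute constant $c$,
\begin{equation}\label{barrier}
\|w(n)^k\,\Pi F\Omega\|\le k!\,\Big(\frac{c\,\cE}{t}\Big)^k\exp\big(cR\cE e^t\big)\,\|F\|
\end{equation}
for all $|n|\le1$, $k\ge1$ and $t>0$. Since $t$ is arbitrary and $w(n)\Omega=0$, this gives (b). By smearing and the closedness of $w(n)^k$, we may take $F$ smooth. By splitting it in two we may assume $\Gamma F\Gamma=\kappa F$.

Let $b$ and $a$ be the functions of Lemma 1 for $\alpha_{-Re_3}(F)$ and $\alpha_{Re_3}(F)$. Restrict to $m\in I$ and $\mu\le\cE$, where $N=0$. Then $\psi_F$ continues to the upper strip as $e^{-iR\mu\sinh\theta}b(\theta)$, and to the lower strip as $e^{iR\mu\sinh\theta}a(\theta)$. By \eqref{bv} its values at $\theta\pm i\pi$ are $\Theta\tilde\psi_F(\theta)$ and $\kappa\Theta\tilde\psi_F(\theta)$. So it extends to an entire function with $\psi_F(\theta+2\pi i)=\kappa\psi_F(\theta)$.

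On each horizontal line of their strips, $a$ and $b$ have norm at most $\|F\|$ in $L^2(d\theta\,d\varphi)$, by the three lines theorem. Moreover $|\mu\sinh(\theta-z)|\le\cE e^{|\re z|}$ if $\theta$ is real and $\mu\cosh\theta\le\cE$. Thus $z\mapsto\Pi U(\lambda(z))F\Omega$ extends to an entire function bounded by $\|F\|\exp(R\cE e^{|\re z|})$. If $K$ is the generator of these boosts, Cauchy's inequalities give
\begin{equation}\label{boost}
\|\Pi K^kF\Omega\|\le k!\,t^{-k}\exp\big(R\cE e^t\big)\,\|F\| .
\end{equation}

To pass from boosts to spin, put $X(n,p)=\frac12\varepsilon_{abcd}n^ap^bM^{cd}$ for numerical vectors $n,p$. Then $X(e_1,e_2)=\pm K$. For $(n,p)$ in a small ball about $(e_1,e_2)$, the vectors $n$ and $p$ span a spacelike plane. Hence $X(n,p)$ is a bounded multiple of $U(g)KU(g)^{-1}$, with $g$ in a fixed compact subset of $SL(2,\mathbb C)$. By covariance and \eqref{boost}, the polynomial
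\[
(n,p)\mapsto\Pi X(n,p)^kF\Omega ,
\]
which is homogeneous of degree $k$ in each vector, is bounded on that ball by $k!\,(c/t)^k\exp(cR\cE e^t)\|F\|$. By (P) the sum of the norms of its coefficients obeys the same bound with a larger $c$.

Since $w(n)$ commutes with $P$, induction on $k$ shows that $w(n)^k$ is obtained from $X(n,p)^k$ by substituting $P$ for $p$, with all the momenta on the left. Each of them contributes at most a factor $\cE$ on the range of $\Pi$. This proves \eqref{barrier}, and Theorem C. \hfill$\square$

\section{Beyond the barrier: infinite towers and long range forces}

Could a fixed exponential rate replace \eqref{tame} in Theorem A? The towers of \cite{Str,OT} show that it cannot. Take the free Dirac field of mass one, with gauge group $U(1)$. Give it an internal index which transforms under an irreducible unitary representation $\gamma$ of $SL(2,\mathbb C)$ with $\gamma(-1)=-1$. The sector of charge one has Fermi statistics and integer spin.

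Let $v$ be an $SU(2)$-finite vector for $\gamma$. A smeared field with index $v$ is a bounded local operator, and it creates a one particle vector $\Psi_0(p)\otimes v$. At momentum $p$, the operator $w(n)$ is the sum of a bounded matrix acting on the first factor and of $X(n,p)$, in the representation $\gamma$, acting on the second.

The finite dimensional $SU(2)$-module generated by $v$ consists of analytic vectors \cite{HC}. Their orbits therefore extend holomorphically to a neighbourhood $\mathcal U$ of the identity in the complexified group. At the rest momentum $e_0$, the element $X(n,e_0)$ generates rotations, so it preserves that module. Given $\tau>0$, we can choose a neighbourhood $\cN$ of $e_0$ so that the complex group elements
\[
e^{izX(n,p)}\,e^{-izX(n,e_0)},\qquad |z|\le\tau,\quad|n|\le1,\quad p\in\cN,
\]
stay in a compact subset of $\mathcal U$. Then $z\mapsto\gamma(e^{izX(n,p)})v$ is analytic and uniformly bounded for $|z|<\tau$. Hence the sequence \eqref{tame} for $D=\cN$ satisfies
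\[
\limsup_k\,(a_k/k!)^{1/k}\le1/\tau .
\]
So the limit zero in the definition of tameness {\itshape cannot be replaced by any positive constant}, even at a fixed mass.

The same model shows that Theorem A applies where neither an isolated shell nor the full Bisognano--Wichmann property is available. Form its graded tensor product with a free Weyl field. The sector of one Weyl particle has no isolated mass shell. Condition (a) fails for $I=[0,\infty)$, by Theorems A and C applied to the tower. Yet Theorem A applies to the Weyl sector with $I=\{0\}$.

Two of the questions raised in \cite{Dop} are not answered here. The first concerns electric charges. Our theorems allow photons to be present, and they apply to the localisable charges of such a theory. But Gauss' law prevents electrically charged states from being localised in either of the senses used above, and we then have no charged operators in $\F(W)$ with which to start Lemma 1.

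The second concerns theories, such as those on Quantum Spacetime, whose observables commute only asymptotically. Our use of modular theory needs exact commutation relations between opposite wedges. In both cases the remaining obstacle to the present method is localisation, since the mass gap is no longer needed.

\begin{thebibliography}{99}
\bibitem{Dop} S. Doplicher, {\itshape Spin and Statistics and First Principles}, arXiv:0907.5313.
\bibitem{DHR} S. Doplicher, R. Haag, J. E. Roberts, {\itshape Local observables and particle statistics II}, Commun. Math. Phys. 35 (1974) 49.
\bibitem{Str} R. F. Streater, {\itshape Local fields with the wrong connection between spin and statistics}, Commun. Math. Phys. 5 (1967) 88.
\bibitem{OT} A. I. Oksak, I. T. Todorov, {\itshape Invalidity of TCP-theorem for infinite-component fields}, Commun. Math. Phys. 11 (1968) 125.
\bibitem{DR} S. Doplicher, J. E. Roberts, {\itshape Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics}, Commun. Math. Phys. 131 (1990) 51.
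\bibitem{BF} D. Buchholz, K. Fredenhagen, {\itshape Locality and the structure of particle states}, Commun. Math. Phys. 84 (1982) 1.
\bibitem{Mund} J. Mund, {\itshape The Bisognano--Wichmann theorem for massive theories}, Ann. Henri Poincar\'e 2 (2001) 907.
\bibitem{Ep} H. Epstein, {\itshape CTP invariance of the S-matrix in a theory of local observables}, J. Math. Phys. 8 (1967) 750.
\bibitem{BE} D. Buchholz, H. Epstein, {\itshape Spin and statistics of quantum topological charges}, Fizika 17 (1985) 329.
\bibitem{GL} D. Guido, R. Longo, {\itshape An algebraic spin and statistics theorem}, Commun. Math. Phys. 172 (1995) 517.
\bibitem{BW} J. J. Bisognano, E. H. Wichmann, {\itshape On the duality condition for quantum fields}, J. Math. Phys. 17 (1976) 303.
\bibitem{Ku} B. Kuckert, {\itshape A new approach to spin and statistics}, Lett. Math. Phys. 35 (1995) 319.
\bibitem{MNO} V. Morinelli, K.-H. Neeb, G. \'Olafsson, {\itshape Orthogonal pairs of Euler elements II: Geometric Bisognano--Wichmann and Spin--Statistics Theorems}, arXiv:2603.26390.
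\bibitem{Mor} V. Morinelli, {\itshape The Bisognano--Wichmann property on nets of standard subspaces, some sufficient conditions}, Ann. Henri Poincar\'e 19 (2018) 937.
\bibitem{DM} W. Dybalski, V. Morinelli, {\itshape The Bisognano--Wichmann property for asymptotically complete massless QFT}, Commun. Math. Phys. 380 (2020) 1267.
\bibitem{BY} H.-J. Borchers, J. Yngvason, {\itshape On the PCT-theorem in the theory of local observables}, arXiv:math-ph/0012020.
\bibitem{Bo} H.-J. Borchers, {\itshape The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. 143 (1992) 315.
\bibitem{Si} J. Siciak, {\itshape Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$}, Ann. Polon. Math. 22 (1969) 145.
\bibitem{HC} Harish-Chandra, {\itshape Representations of a semisimple Lie group on a Banach space I}, Trans. Amer. Math. Soc. 75 (1953) 185.
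\end{thebibliography}

\end{document}
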